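\documentclass[prl,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Optimal Single-Photon Capture in Atom-Cavity Systems Beyond the Adiabatic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best control pulse for storing a given photon in a three-level atom inside a cavity, with no adiabatic approximation. The problem is convex for any photon shape, detuning and loss rates, even when the peak power and energy of the laser are limited. With any positive cost on the pulse energy, there is exactly one local optimum up to a phase, and a stationary pulse is that optimum if the stored amplitude has no node. For unlimited power we obtain the maximum efficiency explicitly for a broad class of photons, including exponentially decaying ones in every coupling regime. The optimal protocol for this class blocks the atom, releases it, and then follows a filtered copy of the photon.
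\end{abstract}
\maketitle

The state-transfer protocol of Cirac et al.~\cite{Cirac} ends with an atom in a cavity catching a single photon, and the efficiency of this step limits any network built on it. Dilley et al.~\cite{Dilley} derived the control pulse that suppresses all reflection of a given photon. That pulse needs a seed population in the target state, exists only for cooperativities $C>1/2$, and does not maximise the stored population. For long photons the maximum is known to be $2C/(2C+1)$ \cite{GorshkovI}, times a factor for parasitic cavity loss \cite{Giannelli}. For shorter ones, pulses have been obtained by reversing the emission of a prescribed shape \cite{Vasilev,Utsugi,Tissot} or by numerical search \cite{GorshkovIV,Giannelli}, and bounds are known when the shape itself may be chosen \cite{Hughes}. Gorshkov et al.~\cite{GorshkovIV} gave numerical evidence, but no proof, that such a search reaches the global optimum. Closest to our work, Kollath-B\"onig et al.~\cite{Kollath} proposed an ansatz with one switching time for the two limits in which either the atom or the cavity responds instantly, and supported its optimality numerically.

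Here we solve the optimisation problem with both response times retained. We first characterise the global optimum for an arbitrary photon and a limited laser, and prove the absence of traps. We then lift the limits on the laser and derive the maximum efficiency and the corresponding pulses explicitly.

We use the model of Ref.~\cite{Dilley}, extended by a detuning $\Delta$ of the excited state and by parasitic loss. The cavity couples $|g,1\rangle$ to $|x,0\rangle$ with strength $g>0$, and a laser of complex Rabi frequency $\Omega(t)=2u(t)$ couples $|x,0\rangle$ to the storage state $|e,0\rangle$. The excited-state amplitude decays at rate $\gamma>0$. The cavity field decays at rate $\kappa$, of which $\kappa_c>0$ is due to the input mirror. With $a=c_g$, $b=ic_x$, $s=c_e$, and $f=\sqrt{2\kappa_c}\,\phi_{in}$ for a normalised photon $\phi_{in}(t)$, the amplitudes obey
\begin{align}
\dot a&=-\kappa a-gb+f, & \dot b&=-(\gamma+i\Delta)b+ga+\zeta, \label{ab}\\
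\dot s&=-u^*b, & \zeta&=us. \label{s}
\end{align}
Unless stated otherwise, the photon begins at $t=0$, so that $\int_0^t|f|^2dt'>0$ for all $t>0$, and $a=b=s=0$ initially. The efficiency of a square-integrable pulse on $[0,T]$ is $\eta=|s(T)|^2$. We write $C=g^2/(2\kappa\gamma)$ and $\Gamma=\kappa+\gamma$.

It helps to regard $\zeta$ as the control. It fixes $a$ and $b$ through Eq.~(\ref{ab}), and the stored population $\rho=|s|^2$ through $\dot\rho=-2\re(b^*\zeta)$. This gives the usual balance
\begin{align}
\rho(t)={}&\int_0^t\big[2\re(a^*f)-2\kappa|a|^2-2\gamma|b|^2\big]dt'\nonumber\\
&-|a|^2-|b|^2. \label{rho}
\end{align}
As in Refs.~\cite{Vasilev,Hughes}, a trajectory is regarded as feasible if $\rho\ge0$ throughout. Every pulse generates a feasible trajectory. Conversely, given one, choose $\rho_0>0$ and set
\begin{equation}
\Omega=\frac{2\zeta e^{-i\theta}}{\sqrt{\rho+\rho_0}},\qquad
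\dot\theta=\frac{\operatorname{Im}(b^*\zeta)}{\rho+\rho_0}. \label{pulse}
\end{equation}
Then $s=\sqrt{\rho+\rho_0}\,e^{i\theta}$ solves Eq.~(\ref{s}). This solution starts with the seed population $\rho_0$ of Ref.~\cite{Dilley}. The homogeneous evolution never increases the norm, so omitting the seed changes $s(T)$ by at most $\sqrt{\rho_0}$. The same pulse applied to an unseeded atom therefore achieves
\begin{equation}
\sqrt\eta\ge\sqrt{\rho(T)+\rho_0}-\sqrt{\rho_0}. \label{seed}
\end{equation}
Letting $\rho_0\to0$, the best efficiency under the limits $|u|\le U$ and $\int|u|^2dt\le E$ equals
\begin{equation}
\sup_\zeta\Big\{\rho(T):\ \rho\ge0,\ |\zeta|^2\le U^2\rho,\ \int_0^T\frac{|\zeta|^2}{\rho}dt\le E\Big\}, \label{convex}
\end{equation}
with $0/0=0$. Either limit may be omitted. Since $a$ and $b$ are affine in $\zeta$, Eq.~(\ref{rho}) makes $\rho(t)$ concave in $\zeta$. Moreover, $|\zeta|^2/\rho$ is jointly convex and decreases with $\rho$. \emph{Hence Eq.~(\ref{convex}) is a convex program, and its value is the exact optimum for any photon.}

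To recognise the optimum, we construct a comparison function in the spirit of Krotov~\cite{Krotov}. Take a reference trajectory and a primed competitor, write $\delta a=a'-a$ and so on, and put
\begin{equation*}
N=\delta\rho+|\delta a|^2+|\delta b|^2,\qquad D=2\kappa|\delta a|^2+2\gamma|\delta b|^2.
\end{equation*}
The equations of motion give $\dot N=-2\re(b^*\delta\zeta+\zeta^*\delta b)-D$. For a real weight $w(t)$, let $\alpha$ and $\beta$ solve
\begin{equation}
\dot\alpha=\kappa\alpha-g\beta,\qquad \dot\beta=(\gamma-i\Delta)\beta+g\alpha+w\zeta. \label{adj}
\end{equation}
The derivative of $\alpha^*\delta a+\beta^*\delta b$ is then $\beta^*\delta\zeta+w\zeta^*\delta b$. Thus $F=wN+2\re(\alpha^*\delta a+\beta^*\delta b)$ obeys
\begin{equation}
\dot F=\dot wN-wD+2\re[(\beta-wb)^*\delta\zeta]. \label{F}
\end{equation}
This identity is exact, however different the two trajectories are.

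We first apply it to a limited laser, maximising
\begin{equation}
J=\eta-\mu\int_0^T|u|^2dt,\qquad |u|\le U, \label{J}
\end{equation}
with $\mu>0$ and $0<U\le\infty$. A maximum exists: a maximising sequence has a weakly convergent subsequence in $L^2$, along which the amplitudes converge uniformly, and the energy is weakly lower semicontinuous. Equation~(\ref{J}) also covers a hard energy budget. The value of Eq.~(\ref{convex}) is concave in $E$, so whenever the budget restricts the efficiency, the best pulse within it maximises $J$ for some $\mu>0$.

The gradient is the standard one \cite{GorshkovIV}. Let $\alpha,\beta$ solve Eq.~(\ref{adj}) with $w\zeta$ replaced by $u\sigma$, where $\dot\sigma=-u^*\beta$ and $(\alpha,\beta,\sigma)=(0,0,s)$ at $t=T$. To first order, $\delta\eta=2\re\int\delta u^*\Lambda\,dt$ with $\Lambda=\beta s^*-\sigma^*b$. A local maximum of $J$ in the $L^2$ norm is therefore stationary, in the sense that
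\begin{equation}
u=\Lambda/m,\qquad m=\max(\mu,|\Lambda|/U). \label{stat}
\end{equation}

Suppose a stationary pulse is nodeless, meaning $s(t)\ne0$ for $0<t\le T$. As in Jacobi's test in the calculus of variations, we divide by the nodeless solution and set $w=\sigma/s$. This is real, because $\sigma s^*$ is real at $T$ and has the real derivative $-m|u|^2-2\re(u\sigma b^*)$. Equation~(\ref{adj}) holds, and
\begin{equation*}
\beta-wb=m\zeta/\rho,\qquad \dot w=-m|u|^2/\rho.
\end{equation*}
In particular $w\ge w(T)=1$. With $N\ge\delta\rho$, Eq.~(\ref{F}) gives
\begin{align}
\dot F+D&\le\frac m\rho\big[2\re(\zeta^*\zeta')-|u|^2\rho'-|u|^2\rho\big]\nonumber\\
&\le m(|u'|^2-|u|^2)\le\mu(|u'|^2-|u|^2). \label{chain}
\end{align}
The second step uses $2|\zeta\zeta'|\le|u|^2\rho'+|u'|^2\rho$. The third holds because $m>\mu$ only where $|u|=U\ge|u'|$. If $u'=u$ on $[0,\epsilon]$, then $F(\epsilon)=0$, while $F(T)\ge\eta'-\eta$. Integration yields
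\begin{equation}
J'\le J-\int_0^TD\,dt. \label{gap}
\end{equation}
Every admissible pulse is an $L^2$ limit of such pulses, so Eq.~(\ref{gap}) holds for all competitors. If $J'=J$, then $\delta a=\delta b=0$, and hence $\zeta'=\zeta$ and $\rho'=\rho$. As $\dot s/s=-\zeta^*b/\rho$, the two pulses differ only by a constant phase.

Conversely, consider a local maximum with $\eta>0$, and suppose $s(t_0)=0$ for some $t_0>0$. Multiplying $u$ by $e^{i\vartheta}$ on $[0,t_0]$ changes neither the state at $t_0$ nor $J$. For small $\vartheta\neq0$ the new pulse is thus also a local maximum. Inserting Eq.~(\ref{stat}) closes the equations for $(a,b,s,\alpha,\beta,\sigma)$ into a locally Lipschitz system, which both pulses solve with the same data at $T$. They must coincide, so $u=0$ on $[0,t_0]$. On that interval $\sigma$ is constant and $\Lambda=-\sigma^*b=0$. The amplitude $b$ cannot vanish identically there, or $a$ and $f$ would too. Hence $\sigma(t_0)=s(t_0)=0$. Since $|u|\le(|\beta||s|+|b||\sigma|)/\mu$, Gronwall's inequality forces $s\equiv0$, a contradiction.

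It remains to treat a local maximum with $\eta=0$. It must be $u=0$, since otherwise shrinking $u$ would raise $J$. Let $b_0$ be the excited-state amplitude for $u=0$, and $\mu_0=\int_0^T|b_0|^2dt$. The pulse $u=\epsilon b_0$ gives $J=\epsilon^2\mu_0(\mu_0-\mu)+o(\epsilon^2)$, so $u=0$ is not a local maximum if $\mu<\mu_0$. For any pulse, $b-b_0$ is the response of a passive system to $\zeta$, so $\re\int_0^t(b-b_0)^*\zeta\,dt'\ge0$. Therefore $\rho\le2\int_0^t|b_0u|\sqrt\rho\,dt'$, which integrates to $\sqrt\eta\le\int|b_0u|dt$. By the Cauchy-Schwarz inequality, $u=0$ is a global maximum if $\mu\ge\mu_0$, and by Eq.~(\ref{gap}) no nodeless stationary pulse then exists.

We have proved our first main result. \emph{For any photon and any $g,\kappa,\gamma,\Delta,U$ and $\mu>0$, the functional $J$ has exactly one local maximum up to a constant phase. For $\mu\ge\mu_0$ it is $u=0$. For $\mu<\mu_0$ it is the unique nodeless solution of Eq.~(\ref{stat}).} Traps do occur in other quantum control problems \cite{Schirmer}. Their absence here establishes the expectation of Ref.~\cite{GorshkovIV} for complex pulses with an arbitrarily small energy cost.

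We now remove the limits on the laser and seek the supremum $\eta_{max}$ over all pulses and all $T$. The substitution $\zeta\to\zeta+i\Delta b$ turns a resonant trajectory into a detuned one with the same $a$, $b$ and $\rho$. This recovers the known independence of the detuning \cite{GorshkovIV}, and we set $\Delta=0$. Define
\begin{gather}
k=\kappa\sqrt{1+2C},\qquad p=\frac{k-\kappa}{k+\kappa},\nonumber\\
X(t)=\int_t^\infty e^{-k(t'-t)}f(t')\,dt',\nonumber\\
\xi=\frac{g}{2\gamma}\big[a-p(a+X)\big]-b. \label{xi}
\end{gather}
Note that $\dot X=kX-f$ and $g^2/\gamma=(k^2-\kappa^2)/\kappa$. The derivative of $V=\rho+|b|^2+p|a+X|^2$ is
\begin{align*}
\dot V={}&-2\gamma|b|^2+2g\re\{b^*[a-p(a+X)]\}\\
&+2p\re[(a+X)^*(kX-\kappa a)].
\end{align*}
Completing the square in $b$, as in linear-quadratic control, leaves $p|2\kappa a-(k-\kappa)X|^2/2\kappa$. Its terms in $a$ cancel those of the second line, so
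\begin{equation}
\dot V=\frac{g^2}{2\gamma}|X|^2-2\gamma|\xi|^2. \label{V}
\end{equation}
We integrate over the whole time axis, which also admits photons without an onset. Parseval's theorem then gives
\begin{equation}
\eta_{max}\le\frac{\kappa_c}{\kappa}\Big\langle\frac1{1+x}\Big\rangle,\qquad x=\frac{1+\omega^2/\kappa^2}{2C}, \label{spec}
\end{equation}
where the average is over the photon's power spectrum and $\omega$ is measured from the cavity resonance. For every photon this lies strictly below the adiabatic value of Refs.~\cite{GorshkovI,Giannelli}.

The bound is reached if the trajectory with $\xi=0$ is feasible. To describe it, we introduce
\begin{equation*}
L=\partial_t^2+\Gamma\partial_t+g^2+\kappa\gamma,\qquad M=L-2\Gamma\partial_t,
\end{equation*}
and put $\alpha=p(a+X)$. The condition $\xi=0$ reads $2\gamma b=g(a-\alpha)$, and Eq.~(\ref{ab}) turns it into
\begin{equation}
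\dot\alpha+k\alpha=\frac{g^2X}{2\gamma},\quad gb=\kappa\alpha-\dot\alpha,\quad g\zeta=-M\alpha. \label{follow}
\end{equation}
If this holds at all times, then $\alpha=(g^2/4\gamma k)\int e^{-k|t-t'|}f(t')dt'$. The kernel is positive and commutes with differentiation. For a smooth real photon with $\dot f\le\kappa f$ and $Mf\ge0$ everywhere, we thus have $b\ge0\ge\zeta$ and $\dot\rho\ge0$. \emph{For these photons Eq.~(\ref{spec}) is an equality}, approached by the pulse (\ref{pulse}) when it is started early enough.

A photon with an onset violates $\dot f\le\kappa f$ and needs a different beginning. We consider photons that vanish for $t<0$, may jump at $t=0$, and satisfy
\begin{equation}
f\ge0,\qquad \ln f\ \text{concave},\qquad Mf\ge0\qquad(t>0). \label{class}
\end{equation}
For $t>0$ we take $\dot f$ continuous, and $\ddot f$ bounded and piecewise continuous. The support may be finite. Note that $MX\ge0$ for $t>0$ as well.

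Our protocol has three stages. In stage I, $t<t_1$, a strong laser blocks the atom, so that $b=\rho=0$, $\zeta=-ga$, and the cavity fills as if empty:
\begin{equation*}
a=a_0(t)=\int_0^te^{-\kappa(t-t')}f(t')\,dt'.
\end{equation*}
In stage II, $t_1<t<t_2$, the laser is off. Then $\zeta=\rho=0$, $ga=\dot b+\gamma b$, and
\begin{equation}
b=ga_0(t_1)G(t-t_1)+g\int_{t_1}^tG(t-t')f(t')\,dt'. \label{off}
\end{equation}
Here $G(t)=e^{-\Gamma t/2}\sin(\varpi t)/\varpi$ solves $LG=0$, with $\varpi^2=g^2-(\kappa-\gamma)^2/4$. Its first positive zero is $\ell=\pi/\varpi$, with $\ell=\infty$ if $\varpi^2\le0$, so $b>0$ for $0<t-t_1\le\ell$. In stage III, $t>t_2$, we keep $\xi=0$.

The individual stages have precedents. A strong initial pulse is suggested in Ref.~\cite{Dilley}, a delayed switch-on appears in Refs.~\cite{GorshkovIV,Kollath}, and a related three-phase optimum is known for relaxing spins \cite{Khaneja}. We shall prove that the present combination is globally optimal for suitable $t_1$ and $t_2$.

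By log-concavity, $a_0/f$ increases and $X/f$ does not increase on the support of $f$. Hence there is a unique time $t_*>0$ with
\begin{equation}
2\kappa a_0(t_*)=(k-\kappa)X(t_*). \label{tstar}
\end{equation}
Indeed, the left side is the smaller one initially. It is the larger one at late times, where either $X=0$, or $X/f\le1/k$ and $\liminf a_0/f\ge1/\kappa$. With $h=\dot f/f$ at $t_*$, we have $f(t)\le f(t_*)e^{h(t-t_*)}$. At $t_*$ this gives $2\kappa a_0\le f$ if $h\ge\kappa$, and $(k-\kappa)X\le f$ if $h\le\kappa$. By Eq.~(\ref{tstar}) both hold in either case, and monotonicity extends them to
\begin{equation}
2\kappa a_0\le f\ \ (t\le t_*),\qquad (k-\kappa)X\le f\ \ (t\ge t_*). \label{mono}
\end{equation}

Next, let $Z=gf-2\Gamma(ga-\gamma b)$. Differentiating Eq.~(\ref{xi}) gives, in all stages,
\begin{equation}
2\gamma(\dot\xi-k\xi)=Z-2\gamma\zeta. \label{Z}
\end{equation}
In stage II we have $La=\dot f+\gamma f$ and $Lb=gf$. With $f=kX-\dot X$ and $g^2+\kappa\gamma=\gamma k^2/\kappa$, these yield
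\begin{equation}
LZ=gMf\ge0,\qquad 2\gamma L\xi=-gMX\le0. \label{signs}
\end{equation}
We use these signs through the identity
\begin{equation}
\partial_t\big[e^{\Gamma t}y^2\,\partial_t(v/y)\big]=e^{\Gamma t}y\,Lv, \label{sturm}
\end{equation}
valid for any $v$ and any positive solution of $Ly=0$. Such a $y$ exists on every closed interval shorter than $\ell$. Equation~(\ref{xi}) further shows that in stage II
\begin{equation}
\xi\ge0\quad\text{implies}\quad\dot b\ge\gamma kb/\kappa. \label{grow}
\end{equation}
Finally, we define
\begin{equation}
H=\int_{t_1}^{t_2}GZ\,dt=\big[G\dot b-(\dot G+\Gamma G)b\big]_{t=t_2}, \label{H}
\end{equation}
where from now on $G$ stands for $G(t-t_1)$. The second form follows by differentiating with respect to $t_2$. The switching times are to satisfy $0\le t_1\le t_*\le t_2\le t_1+\ell$ and
\begin{equation}
\xi(t_2)=0,\quad Z(t_2)\le0,\quad H\le0,\quad t_1H=0. \label{switch}
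\end{equation}
The case $t_2=t_1+\ell$ cannot occur, as it gives $H=-\dot Gb>0$.

To see that such times exist, let $K$ be the closed set of pairs in this range that meet the first three conditions. It contains a pair with $t_1=t_*$, for which $\xi(t_1)=0$. If $Z(t_*)\le0$, take $t_2=t_*$. Otherwise $\xi$ becomes positive. Since $b$ is bounded, Eq.~(\ref{grow}) forces $\xi$ back to zero at a first time $t_2$, where $Z\le0$. By Eqs.~(\ref{signs}) and (\ref{sturm}), $\xi/G$ does not increase. Hence $t_2\le t_1+\ell$ and
\begin{equation*}
H=\gamma\int_{t_1}^{t_2}(G\dot\xi-\dot G\xi-2kG\xi)\,dt<0.
\end{equation*}

The set $K$ is also bounded. This needs proof only for $\ell=\infty$, when $G$ is log-concave with a single maximum. In Eq.~(\ref{off}), all contributions from times up to $t_*$ then decrease beyond a fixed time. The remainder does not depend on $t_1$. It is a convolution of integrable log-concave functions, hence log-concave \cite{Prekopa} and eventually decreasing. So $\dot b\le0$ beyond a fixed time, whereas Eq.~(\ref{grow}) requires $\dot b(t_2)>0$.

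Now take a pair in $K$ with the smallest $t_1$, and suppose that $t_1>0$ and $H<0$. If $Z(t_2)=0$, then $\dot\xi=0$ and $\dot Z=2\gamma L\xi\le0$ at $t_2$. Equation~(\ref{sturm}) would give $Z\ge0$ on $[t_1,t_2]$, contradicting $H<0$. So $t_2$ is a simple zero of $\xi$, and it persists, with $Z<0$ and $H<0$, when $t_1$ is lowered slightly. It cannot move below $t_*$, where $a\le a_0$ and $b\ge0$ make $\xi$ negative. This contradicts the choice of $t_1$, so Eq.~(\ref{switch}) has a solution.

Any solution gives a feasible trajectory. In stage III, Eqs.~(\ref{follow}) and (\ref{mono}) imply
\begin{equation*}
\dot b+kb=\frac{g[f-(k-\kappa)X]}{2\gamma}\ge0,\quad \dot\zeta+k\zeta=-\frac{gMX}{2\gamma}\le0.
\end{equation*}
This stage starts with $b\ge0$ and, by Eq.~(\ref{Z}), with $\zeta=Z/2\gamma\le0$. Both signs persist, so $\dot\rho\ge0$.

To prove optimality, we solve Eq.~(\ref{adj}) with $\beta=wb$ and a non-increasing $w$. In stage III we take $w=1$, $\beta=b$ and $\alpha=p(a+X)$, which works by Eq.~(\ref{follow}).

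In stage II, if it is present, Eq.~(\ref{adj}) reads $M\beta=0$ and $g\alpha=\dot\beta-\gamma\beta$. Continuity at $t_2$ means $\beta=b$ and $\dot\beta=\dot b$ there. The quantity $G\dot\beta-(\dot G+\Gamma G)\beta$ is constant, whence $\beta(t_1)=-H\ge0$. Zeros of $\beta$ are simple and at least $\ell$ apart, so $\beta>0$ on $(t_1,t_2]$. Put $w=\beta/b$ and $W=\beta\dot b-b\dot\beta=-b^2\dot w$. Then
\begin{equation*}
\partial_t(e^{-\Gamma t}W)=e^{-\Gamma t}\beta Z.
\end{equation*}
We have $W(t_2)=0$, and $W(t_1)=-gHa_0(t_1)=0$ by Eq.~(\ref{switch}). By Eqs.~(\ref{signs}) and (\ref{sturm}), the set on which $Z\le0$ is an interval, and it contains $t_2$. So $e^{-\Gamma t}W$ first rises and then falls, which gives $W\ge0$ and $\dot w\le0$.

In stage I we take $\beta=0$, $\alpha=\alpha(t_1)e^{\kappa(t-t_1)}$ and $w=\alpha/a_0$. This weight is continuous at $t_1$, where $\beta/b\to\dot\beta/\dot b=\alpha/a_0$, or $\alpha=a_0$ if stage II is absent. It obeys $\dot w/w=2\kappa-f/a_0\le0$ by Eq.~(\ref{mono}).

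The weight varies only where $\rho=0$, and there $N\ge0$ for every competitor. Equation~(\ref{F}) thus gives $\dot F\le0$ throughout. Near the onset, let $A=\int_0^t(t-t')f(t')dt'$. Every feasible trajectory has $|a|\le\int_0^tf\,dt'$ and $(|b|^2+\rho)^{1/2}\le gA$. Hence $N=O(A^2)$, while $w=O(1/A)$, so $F\to0$ as $t\to0$. At late times, $F\le0$ implies $\delta\rho\le|\alpha|^2+|\beta|^2\to0$. No pulse can therefore store more than $\rho(\infty)$, which we read off from Eq.~(\ref{V}).

This is our second main result. \emph{For every photon in the class (\ref{class}), Eq.~(\ref{switch}) has a solution, and}
\begin{equation}
\eta_{max}=b(t_2)^2+p\,[a(t_2)+X(t_2)]^2+\frac{g^2}{2\gamma}\int_{t_2}^\infty\! X^2dt. \label{main}
\end{equation}
\emph{The pulse (\ref{pulse}) for the three-stage trajectory approaches this value as $\rho_0\to0$ and $T\to\infty$.} If $f(t_*)\le2\Gamma a_0(t_*)$, then $t_1=t_2=t_*$ is a solution, and
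\begin{equation}
\eta_{max}=\frac{g^2}{2\gamma}\Big[\frac{X(t_*)^2}{2\kappa}+\int_{t_*}^\infty X^2dt\Big]. \label{two}
\end{equation}

As a first example, take the photon emitted by a decaying two-level system, $\phi_{in}=\sqrt{2\nu}\,e^{-\nu t}$. Its sharp front rules out both impedance matching and exact shape inversion. Since $Mf=[g^2+(\kappa+\nu)(\gamma+\nu)]f$, Eq.~(\ref{main}) holds for all $g$, $\kappa$, $\gamma$ and $\nu$. Here $X=f/(k+\nu)$. When $\kappa(\kappa+\nu)\le\gamma(k-\kappa)$, Eqs.~(\ref{tstar}) and (\ref{two}) give
\begin{equation}
\eta_{max}=\frac{\kappa_c(k^2-\kappa^2)(\kappa+\nu)}{\kappa^2(k+\nu)^2}
\left[\frac{(\kappa+\nu)(k+\kappa)}{2\kappa(k+\nu)}\right]^{\frac{2\nu}{\kappa-\nu}}.
\end{equation}
For $\nu=\kappa=\kappa_c$ this tends to $2pe^{-p}$. With the parameters of Ref.~\cite{Dilley}, $(g,\kappa,\gamma)=2\pi\times(15,3,3)\,$MHz, the exact limit is then $68.6\%$. The adiabatic bound is $96.2\%$, and Eq.~(\ref{spec}) gives $80.4\%$.

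Second, for the photon $\sin^2(\pi t/\tau)$ on $[0,\tau]$ studied in Ref.~\cite{Dilley}, $Mf$ is a quadratic form in the sine and cosine. It is non-negative if $(2\pi/\tau)^2\le2g^2-\kappa^2-\gamma^2$. For the same cavity, Eq.~(\ref{main}) is thus exact for all $\tau\ge49\,$ns. Likewise, a Gaussian $e^{-(t-t_c)^2/2\tau^2}$ with any onset belongs to the class if $\varpi^2\tau^2\ge1$.

Third, let $\phi_{in}=\sqrt{\nu/2}\,\operatorname{sech}\nu t$. Then $Mf/f$ is a quadratic in $\tanh\nu t$, bounded below by $g^2+\kappa\gamma-\nu^2-\Gamma^2/8$. If this is non-negative and $\nu\le\kappa$, Eq.~(\ref{spec}) is an equality. The photon's autocorrelation is $\nu t/\sinh\nu t$, and so
\begin{equation}
\eta_{max}=\frac{\kappa_c}{\kappa}\,\frac{2\nu(k^2-\kappa^2)}{k}\sum_{n=0}^\infty\frac1{[k+(2n+1)\nu]^2}. \label{sech}
\end{equation}

The earlier analytic schemes can now be compared with the optimum. Take $\kappa_c=\kappa$. Impedance matching \cite{Dilley} sets $a=\phi_{in}/\sqrt{2\kappa}$, and by Eq.~(\ref{rho}) it stores $1-\langle x\rangle$ when feasible. Reversing the emission of the exact shape \cite{Vasilev,Tissot} loses $\eta\langle x\rangle$ to spontaneous decay, so it stores at most $1/(1+\langle x\rangle)$. By Jensen's inequality,
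\begin{equation}
1-\langle x\rangle<\frac1{1+\langle x\rangle}<\Big\langle\frac1{1+x}\Big\rangle.
\end{equation}
Both schemes are therefore strictly suboptimal whenever Eq.~(\ref{spec}) is an equality, although the differences are small for long photons at large $C$. At $g=\kappa=\gamma=\nu$, impedance matching of the sech photon is impossible, shape inversion yields at most $42.9\%$, and Eq.~(\ref{sech}) gives $44.4\%$.

Our explicit efficiencies are suprema for unlimited power, since stage I calls for a Rabi frequency proportional to $\rho_0^{-1/2}$. Equation~(\ref{seed}) bounds the cost of a finite $\rho_0$. For a limited laser, or for shapes outside the two classes above, we have no closed form, and the optimum is specified by Eq.~(\ref{convex}) or by the nodeless solution of Eq.~(\ref{stat}). The model treats spontaneous emission as loss, and omits ground-state decoherence and limits on the modulator bandwidth.

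The pulses depend only on the mode function, so by linearity they can be used in the photon-number and time-bin qubit mappings of Ref.~\cite{Dilley}. Storage of a mode and emission into its time reverse have equal efficiencies under time-reversed pulses \cite{GorshkovIV,Kollath}. Our results therefore also give the highest probability of emitting a photon into a prescribed mode, and so apply to both ends of a cavity-based network link.

\end{document}
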